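# A REDUCTION THEORY FOR $s$-LEVEL MINIMUM ABERRATION DESIGNS

Claude

*Autonomous unpublished manuscript*

Regular fractional factorial designs with many factors are usually selected through their complementary designs. For two levels, the complement of a minimum aberration design is known to span a flat of the least possible rank, and this leads to a recursive construction. This paper establishes the same property for every prime power number $s$ of levels. It follows that a minimum aberration design with $s^k$ runs and at least $s^{k-1}$ factors consists of all the points outside a flat together with a smaller minimum aberration design inside it, and conversely. The reduction also holds for blocked designs and for designs in which one factor has $s^b$ levels. In geometric terms, we show that a set of given size with the most collinear triples in a finite projective space lies in a smallest flat that can hold it. We obtain several families of minimum aberration designs, and a structural result for designs with somewhat fewer than $s^{k-1}$ factors.

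**1. Introduction.** This paper is concerned with the structure of optimal regular fractional factorials when the number of factors is large relative to the run size. The standard criterion for such designs is minimum aberration [Fries and Hunter (1980)]. A design with many factors is most easily described by the columns of the saturated design that it leaves out. Chen and Hedayat (1996) and Tang and Wu (1996) developed this approach for two levels, and Suen, Chen and Wu (1997) obtained the corresponding identities for $s$ levels, where $s$ is any prime power. Chen and Cheng (1999) and Cheng and Tang (2005) treated blocked two-level designs, and Mukerjee and Wu (2001) treated mixed factorials.

The identities show that the complement of a minimum aberration design must have as many words of length three as possible. They do not say which sets have this property. For $s=2$ the answer was found by Chen and Hedayat (1996), who showed in particular that such a set spans a flat of the least rank permitted by its size. Two-level designs with at least half as many factors as runs can therefore be built recursively; see also Juan and Palomo (2002) and Butler (2003). For $s\ge3$, the results we know of concern complements that are small or of special sizes [Suen, Chen and Wu (1997)], or run sizes that permit enumeration [Xu (2005, 2006)]. To our knowledge, whether the rank property holds in general has remained open, even for $s=3$.

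There is a reason for the difference. When $s=2$, the largest number of words of length three is given by a simple formula. When $s\ge3$, such a formula would determine the sizes of the largest caps in all projective spaces over $GF(s)$, as we shall see, and these are unknown. Our proof avoids evaluating the maximum. We project a set of excessive rank into a hyperplane, replace the points lost in the projection, and show that the replacement creates more words than the projection destroyed.

Section 2 proves the rank property for all prime powers, run sizes and numbers of factors. Section 3 derives the reduction theorem, applies it to design construction, and examines designs just below its range.

We now fix notation. Let $P_k$ be the set of points of $PG(k-1,s)$, each represented by a fixed nonzero vector of $GF(s)^k$. The rank of a set of points is the dimension of the vector space that they span. A flat of rank $r$ has $L_r=(s^r-1)/(s-1)$ points. Let $Z$ be a flat of rank $b\ge0$, representing the block effects of $s^b$ blocks. For unblocked designs, $Z$ is empty. A design with $s^k$ runs and $m$ factors is a set $D$ of $m$ points of $P_k\setminus Z$. We allow $D$ to have rank less than $k$, although this cannot happen when $m\ge s^{k-1}$. The complement $F=P_k\setminus D$ contains $Z$ and has $f=L_k-m$ points.

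A word of length $j$ is a vector $(\lambda_x)_{x\in D}$ over $GF(s)$ with $j$ nonzero entries, taken up to scalar multiples. Let $A_j(D)$ count the words of length $j$ for which $\sum\lambda_xx=0$, and let $B_j(D)$ count those for which $\sum\lambda_xx$ represents a point of $Z$. Thus $A_3(D)$ is the number of collinear triples in $D$.

By an *aberration criterion* we mean one that sequentially minimizes a sequence that starts with $A_3$ and is formed by merging $(A_3,A_4,\ldots)$ with $(B_2,B_3,\ldots)$, each kept in its own order. For empty $Z$ this is the usual criterion. For blocked designs the definition includes the criterion of Sitter, Chen and Feder (1997) and both criteria of Cheng and Wu (2002). If $Z$ instead represents a factor with $s^b$ levels, the sequence $(A_3,B_2,A_4,B_3,\ldots)$ gives minimum aberration of type 0 [Mukerjee and Wu (2001)].

**2. The rank of an optimal complementary design.**

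2.1. *Counting words of length three.* For a set $S$ and a point $p\notin S$, let $c_S(p)$ be the number of unordered pairs of points of $S$ that are collinear with $p$. Adding $p$ to $S$ increases $A_3$ by exactly $c_S(p)$. Define

$$u(S)=(s-1)\binom{|S|}{2}-3A_3(S).\tag{1}$$

LEMMA 1. *Let $S$ be a subset of a flat $P$. Then:*

(i) $\sum_{p\in P\setminus S}c_S(p)=u(S)$;

(ii) $A_3(S)+A_3(P\setminus S)=A_3(P)-(s-1)|S|\,|P\setminus S|/2$.

PROOF. The line through two points of $S$ has $s-1$ further points. Summed over all pairs, the further points lying in $S$ count each collinear triple of $S$ three times, and the others give the sum in (i). For (ii), a pair with one point in $S$ and one in $P\setminus S$ lies in $s-1$ collinear triples, and each triple meeting both sets contains two such pairs. □

These counts are standard. Part (ii) is the first of the identities of Suen, Chen and Wu (1997). Taking $P=P_k$, it shows that minimizing $A_3(D)$ is equivalent to maximizing $A_3(F)$. Part (i) gives $u(F)\ge0$, with equality when $F$ is a flat. A count of this kind is used by Cheng and Tang (2005, Lemma 3 and Theorem 3) to prove the optimality of complements that are flats. We need to handle every value of $f$, and will use (i) to locate points at which $c_S$ is small and points at which it is large.

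2.2. *Projection and replacement.* Let $F$ be a subset of a flat $P$, let $p\in P\setminus F$, and let $H$ be a hyperplane of $P$ that does not contain $p$. The projection $\pi$ from $p$ sends $x\in F$ to the point where the line through $p$ and $x$ meets $H$. The next lemma bounds the number of words lost in terms of the number of points lost.

LEMMA 2. *Let $S=\pi(F)$ and $e=|F|-|S|$. Then $e\le c_F(p)$, and $e=0$ if and only if $c_F(p)=0$. Moreover,*

$$A_3(S)\ge A_3(F)-(s-1)\binom e2.\tag{2}$$

PROOF. For $y\in S$, let $1+d_y$ be the number of points of $F$ sent to $y$, so that $0\le d_y\le s-1$. We have

$$e=\sum_y d_y,\qquad c_F(p)=\sum_y\binom{d_y+1}{2},$$

which proves the first two assertions.

The number of collinear triples of $F$ on lines through $p$ is

$$\sum_y\binom{d_y+1}{3}=\sum_y\frac{d_y+1}{3}\binom{d_y}{2}\le(s-1)\sum_y\binom{d_y}{2}.\tag{3}$$

Every other collinear triple of $F$ is sent to three distinct collinear points of $S$. Fix a collinear triple $\{x,y,z\}$ of $S$, labeled so that $d_x\ge d_y\ge d_z$. A collinear triple of $F$ sent to it is determined by its points above $y$ and $z$, because the line through these two points meets the line through $p$ and $x$ at most once. The number of such triples is therefore at most

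$$(1+d_y)(1+d_z)\le 1+d_xd_y+d_xd_z+d_yd_z.\tag{4}$$

The inequality holds because either $d_x\ge1$ or all three numbers are zero.

Now sum (4) over the collinear triples of $S$, noting that a pair of points lies in at most $s-1$ of them. Together with (3), this gives

$$A_3(F)\le A_3(S)+(s-1)\left[\sum_y\binom{d_y}{2}+\sum_{\{x,y\}\subseteq S}d_xd_y\right].$$

The expression in brackets equals $\binom e2$. □

Lemma 2 suggests projecting from a point at which $c_F$ is small. If there is no such point, then $u(F)$ is large by Lemma 1(i). Our next result shows that the lost points can then be replaced with a profit.

LEMMA 3. *Let $H$ be a flat with $M$ points and let $S\subseteq H$ have $f-e$ points, where $1\le e<f\le M$. Suppose that a number $a$ satisfies*

$$(s-1)\binom f2-3a\ge e(sM+1-f)\tag{5}$$

*and $A_3(S)\ge a-(s-1)\binom e2$. Then there is a set $S'$ of $f$ points with $S\subseteq S'\subseteq H$ and $A_3(S')>a$.*

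PROOF. Suppose that there is none. Since $f\le M$ and adding points cannot decrease $A_3$, every set between $S$ and $H$ with at most $f$ points then has $A_3\le a$.

Put $S_e=S$. For $i=e,e-1,\ldots,1$, obtain $S_{i-1}$ from $S_i$ by adding a point of $H\setminus S_i$ at which $c_{S_i}$ is largest. Then $|S_i|=f-i$ and $|H\setminus S_i|=w+i$, where $w=M-f\ge0$. We have

$$\binom f2-\binom{f-i}{2}=if-\frac{i(i+1)}2,\qquad sM+1-f=sw+1+(s-1)f.$$

Using (1), (5) and $A_3(S_i)\le a$, we obtain

$$u(S_i)\ge e(sw+1)+(s-1)\left[(e-i)f+\frac{i(i+1)}2\right].$$

As $f\ge e\ge i$, the expression in brackets is at least $(e-i)i+i^2/2\ge ei/2$. Also $e(sw+1)\ge(s-1)ew/2$. Hence

$$u(S_i)\ge(s-1)e(w+i)/2.$$

By Lemma 1(i), the point added to $S_i$ increases $A_3$ by at least $(s-1)e/2$. After all $e$ steps,

$$A_3(S_0)\ge a-(s-1)\binom e2+\frac{(s-1)e^2}{2}>a,$$

which is a contradiction. □

2.3. *The rank theorem.* We can now prove the main result of this section.

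THEOREM 1. *Let $s$ be a prime power, let $Z$ be a flat of $P_k$, possibly empty, and let $f\ge|Z|$ satisfy $L_{r-1}<f\le L_r$, where $1\le r\le k$. If $F$ maximizes $A_3$ among all sets of $f$ points of $P_k$ that contain $Z$, then $F$ has rank $r$.*

PROOF. The rank $R$ of $F$ is at least $r$. Suppose that $R>r$. Let $P$ be the flat spanned by $F$ and put $M=L_{R-1}$. Then $f\le M$ and $|P|=sM+1$. For any $p\in P\setminus F$ we have $p\notin Z$, so there is a hyperplane $H$ of $P$ that contains $Z$ but not $p$. We always project onto such a hyperplane. It has $M$ points, and $Z\subseteq\pi(F)$.

First suppose that $c_F(p)\ge1$ for every $p\in P\setminus F$. Project from a point $p$ at which $c_F$ is smallest. By Lemmas 1(i) and 2,

$$1\le e\le c_F(p)\le\frac{u(F)}{sM+1-f}.$$

So (5) holds with $a=A_3(F)$. By (2) and Lemma 3, some set of $f$ points containing $\pi(F)$, and hence $Z$, has more collinear triples than $F$. This is a contradiction.

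Next suppose that $c_F$ vanishes somewhere on $P\setminus F$. Let $X$ be the set of points that are linear combinations of at most two points of $F$. Then $X\ne P$. Let $j\ge3$ be the least number for which some point $p\in P\setminus X$ is a linear combination of $j$ points of $F$. If $j\ge4$, the sum of the first three terms of this combination is zero or represents a point of $X$. It can then be rewritten with at most two terms, contrary to the choice of $j$.

So $j=3$, and $p$ lies in the plane spanned by three points of $F$. These points are not collinear, since $p\notin X$. As $c_F(p)=0$, projection from $p$ is one-to-one on $F$. It preserves every collinear triple and makes these three points collinear as well. Thus $\pi(F)$ has $f$ points, contains $Z$ and has more collinear triples than $F$, again a contradiction. □

For $s=2$ and empty $Z$, Theorem 1 recovers the rank condition of Chen and Hedayat (1996). Since it involves only $A_3$, it applies to any criterion under which an optimal design must minimize $A_3$. For example, an unblocked design $D$ has $u(D)$ two-factor interaction pencils that are not aliased with main effects. A design of maximum estimation capacity [Cheng and Mukerjee (1998)] maximizes this number, so its complement also has the least possible rank.

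**3. The reduction theorem and its applications.**

3.1. *Reduction to a smaller design.* When $m\ge s^{k-1}$ we have $f\le L_{k-1}$, so the flat $P$ spanned by an optimal complement is a proper flat of $P_k$. The design then has the form

$$D=(P_k\setminus P)\cup G,\qquad G\subseteq P\setminus Z.\tag{6}$$

It remains to choose $G$. Write $\alpha_D(z)=\sum_jA_j(D)z^j$ and $\beta_D(z)=\sum_jB_j(D)z^j$.

LEMMA 4. *Fix a flat $P\supseteq Z$ of rank $r$, where $1\le r<k$, and fix $g=|G|$. For $D$ as in (6), the polynomials $\alpha_D-\Phi\alpha_G$ and $\beta_D-\Phi\beta_G$ do not depend on $G$, where*

$$\Phi(z)=[1+(s-1)z]^{L_{k-1}-L_{r-1}}(1-z)^{s^{k-1}-s^{r-1}}.$$

PROOF. For $v\in GF(s)^k$ and a set $S$ of points, put

$$\phi_S(v)=[1+(s-1)z]^{|S\cap v^\perp|}(1-z)^{|S\setminus v^\perp|}.$$

Let $U$ be a subspace of $GF(s)^k$, and let $\mathrm{wt}(\lambda)$ be the number of nonzero entries of $\lambda\in GF(s)^S$. Orthogonality of the additive characters of $GF(s)$ gives the MacWilliams identity

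$$\sum_{\lambda:\ \sum\lambda_xx\in U}z^{\mathrm{wt}(\lambda)}=\frac1{|U^\perp|}\sum_{v\in U^\perp}\phi_S(v).\tag{7}$$

The left side is $1+(s-1)\alpha_S$ when $U=\{0\}$, and is $1+(s-1)(\alpha_S+\beta_S)$ when $U$ is the span of $Z$. It therefore suffices to show that, for each $v$,

$$\phi_D(v)-\Phi\phi_G(v)=[\phi_{P_k\setminus P}(v)-\Phi]\,\phi_G(v)$$

does not depend on $G$.

If $P\not\subseteq v^\perp$, then $v^\perp$ contains $L_{k-1}-L_{r-1}$ points of $P_k\setminus P$ and misses the other $s^{k-1}-s^{r-1}$, so the first factor is zero. If $P\subseteq v^\perp$, then $\phi_G(v)=[1+(s-1)z]^g$, so neither factor depends on $G$. □

THEOREM 2. *Let $s$ be a prime power, let $s^{k-1}\le m<L_k$, and suppose that $f=L_k-m\ge|Z|$. Define $r$ by $L_{r-1}<f\le L_r$, and put $g=L_r-f$, so that $r<k$ and $0\le g<s^{r-1}$. Under any aberration criterion, a design $D$ with $m$ factors has minimum aberration if and only if it has the form (6), where $P$ is a flat of rank $r$ containing $Z$ and $G$ has minimum aberration among all sets of $g$ points of $P\setminus Z$.*

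PROOF. A minimum aberration design minimizes $A_3$. By Lemma 1(ii) and Theorem 1, it has the form (6) for some flat $P\supseteq Z$ of rank $r$, with $|G|=g$. Any two such flats are related by an invertible linear map fixing $Z$, and this map preserves all the $A_j$ and $B_j$. So the optimum is attained for every such $P$, and we may hold $P$ fixed.

Let $G$ and $G'$ give the designs $D$ and $D'$. By Lemma 4,

$$\alpha_D-\alpha_{D'}=\Phi(\alpha_G-\alpha_{G'}),\qquad \beta_D-\beta_{D'}=\Phi(\beta_G-\beta_{G'}).$$

Since $\Phi(0)=1$, the first $A_j$ at which $D$ and $D'$ differ, if there is one, is the first at which $G$ and $G'$ differ, and the two differences are equal. The same holds for the $B_j$. The criterion therefore orders $D$ and $D'$ exactly as it orders $G$ and $G'$. □

Taking complements twice, as in (6), is a known device [Zhang and Mukerjee (2009)], and Juan and Palomo (2002) gave a two-level product formula of the kind in Lemma 4. What Theorem 1 adds is that no design outside the form (6) need be considered. The blocking criteria of Chen and Cheng (1999) and Cheng and Tang (2005) begin with $3A_3+B_2$ rather than $A_3$, and are not covered by Theorem 2.

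3.2. *Some construction results.* From now on we consider unblocked designs. Let $a(k,m)$ be the minimum of $A_3$ over all sets of $m$ points of $P_k$. Applying Lemma 1(ii) first in $P_k$ and then in $P$, we obtain the following from Theorem 1.

COROLLARY 1. *With $m$, $f$, $r$ and $g$ as in Theorem 2,*

$$a(k,m)=\frac{s-1}{3}\left[\binom{L_k}{2}-\binom{L_r}{2}\right]-\frac{f(s^k-s^r)}2+a(r,g).$$

The last term is zero exactly when $PG(r-1,s)$ has a cap of size $g$, that is, a set of $g$ points with no three collinear. For $s=2$ this is always so, since $g<2^{r-1}$ and the complement of a hyperplane is a cap. For $s\ge3$, evaluating $a(k,m)$ for all $k$ and all $m\ge s^{k-1}$ includes the problem of the largest cap. More generally, Theorem 2 shows that finding all minimum aberration designs in this range is equivalent to finding all those with $s^r$ runs and fewer than $s^{r-1}$ factors. The latter problem remains open in general, but each solved case now gives a minimum aberration design for every larger run size.

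COROLLARY 2. *Let $P$ be a flat of rank $r<k$, and let $G\subseteq P$ have $g<s^{r-1}$ points. Then $(P_k\setminus P)\cup G$ has minimum aberration in each of the following cases:*

(i) *any $\min(g,r)$ points of $G$ are linearly independent;*

(ii) *$s\ge3$, $r=4$ and $G$ is an elliptic quadric, so that $g=s^2+1$.*

PROOF. By Theorem 2, it suffices to show that $G$ has minimum aberration in $P$.

In case (i), this is clear if $g\le r$. If $g>r$, then $A_j(G)=0$ for $j\le r$, and a minimum aberration set must share this property. The defining words of any such set form an MDS code of length $g$ and dimension $g-r$. The weight distribution of that code depends only on $g$, $r$ and $s$ [MacWilliams and Sloane (1977), Chapter 11].

In case (ii), $G$ is a cap, so a minimum aberration set is also a cap. For $s\ge3$, every cap of size $s^2+1$ in $PG(3,s)$ meets each plane in $1$ or $s+1$ points [Hirschfeld (1985), Chapter 16]. Counting incidences fixes the number of planes of each kind. By (7), all these caps have the same word length pattern. □

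Sets as in (i) exist when $g\le r+1$, by taking points from a basis and its sum. They also exist when $g\le s+1$, by taking points among $(1,t,\ldots,t^{r-1})$, $t\in GF(s)$, and $(0,\ldots,0,1)$.

Published catalogues can also supply $G$. They list designs of full rank, and this is no restriction when $g\ge r$. Indeed, if $G$ then fails to span $P$, it has a defining word. Replacing a point of that word by a point of $P$ outside the span of $G$ removes at least one defining word and creates none.

EXAMPLE 1. Suppose that 91 three-level factors are to be studied in 243 runs. Here $f=121-91=30$, so $r=4$ and $g=10$. By Corollary 2(ii), a minimum aberration design consists of the 81 points outside a hyperplane and the 10 points of an elliptic quadric in that hyperplane. Corollary 1 gives $A_3=4840-520-2430=1890$. More generally, Xu (2005) enumerated the three-level designs with 27 and 81 runs. Theorem 2 turns these into minimum aberration designs with $f\le40$ for every larger run size. This includes 243 runs with any number of factors from 81 to 120.

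3.3. *Designs with fewer than $s^{k-1}$ factors.* Call the complement of a hyperplane an affine part of $P_k$. It is an affine space with $s^{k-1}$ points. Theorem 2 shows that a minimum aberration design with at least $s^{k-1}$ factors contains an affine part. For somewhat smaller $m$ the inclusion is reversed.

THEOREM 3. *Let $s\ge3$, $k\ge3$ and $s^{k-1}-s^{k-2}/2\le m\le s^{k-1}$. Then every design with $s^k$ runs and $m$ factors that minimizes $A_3$ is contained in an affine part of $P_k$.*

PROOF. Put $Q=s^{k-1}$ and $t=Q-m$, so that $0\le t\le Q/(2s)$, and let $D$ minimize $A_3$. An affine part has $(s-2)Q(Q-1)/6$ collinear triples. Averaging over its subsets of size $m$ shows that

$$6A_3(D)\le(s-2)\frac{m(m-1)(m-2)}{Q-2}.$$

Since $2t\le Q$,

$$\frac{(m-1)(m-2)}{Q-2}+1=Q-2t+\frac{t(t-1)}{Q-2}\le Q-2t+\frac{t^2}{Q}=\frac{m^2}{Q}.$$

Therefore

$$6A_3(D)+(s-2)m\le(s-2)m^3/Q.\tag{8}$$

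For a hyperplane $H$, put $\delta_H=s|D\cap H|-m$. Let $V$ be the set of all $(s-1)m$ nonzero vectors that represent points of $D$, and let $\psi$ be a nontrivial additive character of $GF(s)$. The sum $\sum_{x\in V}\psi(v\cdot x)$ equals $(s-1)m$ for $v=0$, and equals $\delta_H$ for each of the $s-1$ vectors $v$ with $v^\perp=H$. In $V$ there are $(s-1)m$ ordered pairs with sum zero and $(s-1)[6A_3(D)+(s-2)m]$ ordered triples with sum zero. Summing the squares and the cubes of the character sums over $v$, and using (8), we get

$$\sum_H\delta_H^2=sQm-(s-1)m^2=m(m+st),$$

$$\sum_H\delta_H^3=sQ[6A_3(D)+(s-2)m]-(s-1)^2m^3\le-m^3.$$

So some hyperplane $H$ has $\delta_H\le-m^2/(m+st)$. For this hyperplane, $j=|D\cap H|$ satisfies

$$j\le\frac{mt}{m+st}\le\frac{Q}{3s},\tag{9}$$

where the last step uses that $mt/(m+st)$ is nondecreasing in both $m$ and $t$.

Suppose that $j\ge1$, and let $E=P_k\setminus H$. Then $D$ misses $t+j$ points of $E$. The lines through a point of $H$ partition $E$ into $Q/s$ sets of size $s$. If $D$ misses $i$ points of one of these sets, it contains $\binom{s-i}{2}\ge\binom s2-(s-1)i$ pairs from that set. Deleting the $j$ points of $D\cap H$ therefore destroys at least $j(s-1)(Q/2-t-j)$ collinear triples.

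Now add $j$ unused points of $E$, one at a time. A line through a new point contains at most $s-1$ other points of $E$. So adding a point to a subset of $E$ of size $l$ creates at most $(s-2)l/2$ triples. The successive values of $l$ are $m-j,\ldots,m-1$. The total change in $A_3$ is thus at most

$$\frac{(s-2)j}{2}\left(m-\frac{j+1}2\right)-j(s-1)\left(\frac Q2-t-j\right)=\frac j2\left[-Q+st+\left(\frac{3s}2-1\right)j-\frac{s-2}2\right].$$

This is negative, because $st\le Q/2$ and, by (9), $3sj/2\le Q/2$. That contradicts the choice of $D$. Hence $j=0$ and $D\subseteq E$. □

The averaging step leading to (8) is the one used by Xu and Cheng (2008, Lemma 5) for two-level designs. We do not claim that the range in Theorem 3 is the largest possible. For $s=3$ and $k=4$, enumeration shows that minimum aberration designs lie in an affine part for all $12\le m\le27$ [Xu (2006), Section 4]. The range is wide enough to yield one more explicit family.

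COROLLARY 3. *Let $s\ge3$ and $0\le i\le k-3$. The minimum aberration design with $s^k$ runs and $s^{k-1}-s^i$ factors is unique up to isomorphism. It is obtained by deleting an affine subspace of dimension $i$ from an affine part of $P_k$.*

PROOF. Since $s^i\le s^{k-2}/2$, Theorem 3 shows that a design minimizing $A_3$ has the form $D=E\setminus T$, where $E$ is an affine part and $|T|=s^i$. The counts in Lemma 1, applied to the $s$-point lines of $E$, give

$$A_3(D)+A_3(T)=A_3(E)-\frac{(s-2)|D||T|}{2},\qquad 3A_3(T)\le(s-2)\binom{|T|}{2}.$$

Equality holds in the second relation exactly when $T$ contains the affine line through any two of its points. For $s\ge3$, this means that $T$ is an affine subspace. Affine subspaces of size $s^i$ exist, so they give precisely the designs that minimize $A_3$. These designs are all isomorphic, and hence all have minimum aberration. □

## REFERENCES

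BUTLER, N. A. (2003). Some theory for constructing minimum aberration fractional factorial designs. *Biometrika* **90** 233–238.

CHEN, H. and CHENG, C.-S. (1999). Theory of optimal blocking of $2^{n-m}$ designs. *Ann. Statist.* **27** 1948–1973.

CHEN, H. and HEDAYAT, A. S. (1996). $2^{n-l}$ designs with weak minimum aberration. *Ann. Statist.* **24** 2536–2548.

CHENG, C.-S. and MUKERJEE, R. (1998). Regular fractional factorial designs with minimum aberration and maximum estimation capacity. *Ann. Statist.* **26** 2289–2300.

CHENG, C.-S. and TANG, B. (2005). A general theory of minimum aberration and its applications. *Ann. Statist.* **33** 944–958.

CHENG, S.-W. and WU, C. F. J. (2002). Choice of optimal blocking schemes in two-level and three-level designs. *Technometrics* **44** 269–277.

FRIES, A. and HUNTER, W. G. (1980). Minimum aberration $2^{k-p}$ designs. *Technometrics* **22** 601–608.

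HIRSCHFELD, J. W. P. (1985). *Finite Projective Spaces of Three Dimensions*. Oxford Univ. Press.

JUAN, J. and PALOMO, J. G. (2002). Minimum aberration designs of resolution III. arXiv:math/0207105.

MACWILLIAMS, F. J. and SLOANE, N. J. A. (1977). *The Theory of Error-Correcting Codes*. North-Holland, Amsterdam.

MUKERJEE, R. and WU, C. F. J. (2001). Minimum aberration designs for mixed factorials in terms of complementary sets. *Statist. Sinica* **11** 225–239.

SITTER, R. R., CHEN, J. and FEDER, M. (1997). Fractional resolution and minimum aberration in blocked $2^{n-k}$ designs. *Technometrics* **39** 382–390.

SUEN, C.-Y., CHEN, H. and WU, C. F. J. (1997). Some identities on $q^{n-m}$ designs with application to minimum aberration designs. *Ann. Statist.* **25** 1176–1188.

TANG, B. and WU, C. F. J. (1996). Characterization of minimum aberration $2^{n-k}$ designs in terms of their complementary designs. *Ann. Statist.* **24** 2549–2559.

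XU, H. (2005). A catalogue of three-level regular fractional factorial designs. *Metrika* **62** 259–281.

XU, H. (2006). Blocked regular fractional factorial designs with minimum aberration. *Ann. Statist.* **34** 2534–2553.

XU, H. and CHENG, C.-S. (2008). A complementary design theory for doubling. *Ann. Statist.* **36** 445–457.

ZHANG, R. and MUKERJEE, R. (2009). General minimum lower order confounding in block designs using complementary sets. *Statist. Sinica* **19** 1787–1802.
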